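\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\mk}{\leftrightarrow}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{On the Degradedness Requirement in Multistage Successive Refinement for Wyner-Ziv Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian and Diggavi characterized the rate-distortion region of multistage successive refinement for the Wyner-Ziv problem when the side informations are degraded. We show that their region remains exact, for every source distribution and all distortion measures, under strictly weaker conditions. These conditions apply to any number of stages and any finite alphabet, and they allow degradedness to fail at every stage. For binary sources it suffices that each side information is less noisy than the preceding one by a factor of five. We then ask how far the requirement can be relaxed, allowing the distortion measures to depend on the side information. For two-stage binary systems we give a necessary and sufficient condition: a two-letter inequality which defines a relation strictly between degradedness and the less noisy order. The same condition is exact on general alphabets for approximately degraded channels. Finally, under a mild support assumption, the region is exact for all sources and distortion measures defined on blocks if and only if the side informations are degraded.
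\end{abstract}

\section{Introduction}

Successive refinement, studied by Koshelev \cite{Koshelev}, Equitz and Cover \cite{EC} and Rimoldi \cite{Rimoldi}, concerns descriptions that can be decoded progressively. Steinberg and Merhav \cite{SM} added decoder side information in the sense of Wyner and Ziv \cite{WZ}, and solved the two-stage problem when the first side information is a degraded version of the second. Tian and Diggavi \cite{TD} obtained the region for $N$ stages under the condition $X\mk Y_N\mk\cdots\mk Y_1$. Its sum-rate is the function found by Heegard and Berger \cite{HB}.

The layered code behind this region needs only that each side information be less noisy \cite{KM} than the preceding one; see \cite{TCG,TOW}. The converse is where degradedness is used. Timo, Oechtering and Wigger \cite{TOW}, whose work is the closest to ours, set out to weaken this hypothesis. They succeeded, under a conditionally less noisy ordering, when the weaker decoders reproduce functions of the source losslessly, and they noted that their argument does not readily extend to arbitrary distortion measures. Other conclusive results outside the setting of \cite{TD} concern lossless or deterministic reconstructions, quadratic Gaussian sources, or product sources \cite{TDscal,BZ,Watanabe}. We are not aware of an earlier converse for the region of \cite{TD} that covers all distortion measures without degradedness.

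In this work we prove such a converse and study its limits. Theorem \ref{thm:region} gives two conditions, each strictly weaker than degradedness, under which the $N$-stage region is exact. Theorem \ref{thm:iff} identifies the precise requirement for two-stage binary systems, and for approximately degraded channels on any alphabet. We call this requirement {\em doubly less noisy}. Theorem \ref{thm:block} shows that, under a mild support assumption, no hypothesis weaker than degradedness can both suffice and be preserved when source symbols are grouped into blocks. The sufficiency statements cover the distortion measures of \cite{TD}. The necessity statements use distortion measures that also depend on the decoder's side information, as in Yamamoto \cite{Yamamoto}.

The difficulty is that a later decoder can no longer simulate an earlier one. The auxiliary random variables must be enlarged until they dominate, in Blackwell's sense \cite{Blackwell}, what all the earlier decoders know. We show that the cost of doing so is covered by terms which the usual converse discards. These terms are exposed by interpolating between channels, as in the area theorems of coding theory \cite{MMRU}. The cost itself is a version of the unique information of Bertschinger {\em et al.}, and Lemma \ref{lem:glue} below is in essence its triangle inequality \cite{RBOJ}. Quantitative forms of the less noisy order have also been used for cooperative broadcast channels; see \cite{LSW} and the references there.

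Section \ref{sec:prelim} states the problem. Section \ref{sec:region} gives the multistage characterization, and Section \ref{sec:iff} the necessary and sufficient conditions. A binary example is worked out in Section \ref{sec:binary}, and Section \ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Notation and Problem Statement}\label{sec:prelim}

Alphabets are finite and logarithms are natural. The memoryless source has generic variable $X\sim P_X$ on $\cX$. The side information $Y_m$ of stage $m$ is the output of a channel $K_m$ with input $X$. Stage $m$ has a reconstruction alphabet $\hat\cX_m$ and a distortion measure $d_m:\cX\times\mathcal Y_m\times\hat\cX_m\to[0,\infty)$.

\begin{definition}
A code of length $n$ maps $X^n$ to messages $T_1,\dots,T_N$, where $T_m$ takes $M_m$ values. Decoder $m$ forms its reconstruction from $T^m=(T_1,\dots,T_m)$ and $Y_m^n$. The region $\cR(\bD)$ consists of the vectors $(R_1,\dots,R_N)$ such that, for every $\epsilon>0$ and all large $n$, some code has $\frac1n\log M_m\le R_m+\epsilon$ and expected per-letter distortion at most $D_m+\epsilon$ at each stage $m$.
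\end{definition}

Let $\cR^*(\bD)$ be the set of non-negative rate vectors for which there are random variables $W^N=(W_1,\dots,W_N)$ and maps $f_m$ with the following properties.
\begin{enumerate}
\item $W^N\mk X\mk(Y_1,\dots,Y_N)$.
\item $\Expt\, d_m(X,Y_m,f_m(W^m,Y_m))\le D_m$ for $1\le m\le N$.
\item For $1\le m\le N$,
\begin{equation}\label{eq:region}
\sum_{j=1}^mR_j\ \ge\ S_m:=\sum_{j=1}^m I(X;W_j|W^{j-1},Y_j).
\end{equation}
\end{enumerate}
This is the region of \cite[Theorem 1 and Remark 1]{TD}. The support lemma bounds the auxiliary alphabets, so the set of pairs $(\boldsymbol R,\bD)$ so defined is closed.

\begin{definition}
The chain $(K_1,\dots,K_N)$ is {\em layered} if $\cR(\bD)=\cR^*(\bD)$ for every $P_X$, all reconstruction alphabets and distortion measures, and every $\bD$.
\end{definition}

An {\em observation} is a random variable $G$ jointly distributed with $X$. We write $G\preceq G'$ if the laws of $(X,G)$ and $(X,G')$ can be realized with $X\mk G'\mk G$. For channels, $K\preceq K'$ means that $K$ is a degraded version of $K'$. The main theorem of \cite{TD} says that chains with $K_1\preceq\cdots\preceq K_N$ are layered.

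Let $Y_K$ be the output of a channel $K$, and put
\[
K(G)=I(G;Y_K),\qquad G\mk X\mk Y_K .
\]
We extend this notation linearly to formal combinations $\alpha$ of channels. The inequality $\alpha\le\beta$ means that $\alpha(G)\le\beta(G)$ for every joint law of $(X,G)$. Thus $K\le K'$ says that $K'$ is less noisy than $K$. The noiseless channel is $\id$, so $(\id-K)(G)=I(X;G|Y_K)$. More generally, if $V\preceq K$, then $(K-V)(G)=I(G;Y_K|Y_V)$ with $X\mk Y_K\mk Y_V$.

The convex combination $sK+(1-s)L$ also denotes the channel that uses $K$ with probability $s$, uses $L$ otherwise, and reports which was used. The two meanings agree. Mixtures of observations are defined in the same way. By conditioning on $G$ and using the chain rule,
\begin{equation}\label{eq:mono}
\alpha\ge0,\quad G\preceq G'\quad\Longrightarrow\quad \alpha(G)\le\alpha(G').
\end{equation}

For binary $X$, any two observations have a least upper bound $G\vee G'$ \cite{BR}. Indeed, let $\pi_G=P(X=1|G)$ and $u_G(t)=\Expt(\pi_G-t)_+$. Then $G\preceq G'$ if and only if $u_G\le u_{G'}$, and $u_{G\vee G'}=\max(u_G,u_{G'})$. The same applies to binary-input channels. Let $\Phi(G)=\Expt\phi(\pi_G)$ with $\phi$ continuous and convex. Since $\Phi(G)-\Phi(G')=\int(u_G-u_{G'})\,d\phi'$,
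\begin{equation}\label{eq:lattice}
G_0\preceq G,\ G_0\preceq G'\quad\Longrightarrow\quad \Phi(G\vee G')-\Phi(G')\le\Phi(G)-\Phi(G_0).
\end{equation}
The map $G\mapsto\alpha(G)$ has this form when $\alpha\ge0$. So does $K\mapsto I(U;Y_K)$ for a fixed law of $(U,X)$.

\section{The Characterization of the Rate-distortion Region without Degradedness}\label{sec:region}

\begin{theorem}\label{thm:region}
The chain $(K_1,\dots,K_N)$ is layered in each of the following cases.
\begin{enumerate}
\item[(a)] For each $m<N$ there are $\delta\in[0,1]$ and channels $V,Z$ such that $V\preceq K_m\preceq Z$, $V\preceq K_{m+1}\preceq Z$, and $\gamma=K_{m+1}-V$ satisfies
\begin{equation}\label{eq:a}
\gamma\ge\delta(\id-V),\qquad K_m-V\le\tfrac{\delta}{3}\gamma,\qquad Z-K_{m+1}\le\tfrac{\delta}{3}\gamma .
\end{equation}
\item[(b)] $|\cX|=2$, and for each $m<N$ there is a channel $V$, degraded from both $Z_m=K_1\vee\cdots\vee K_m$ and $K_{m+1}$, such that
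\begin{equation}\label{eq:b}
Z_m-V\le\tfrac14(K_{m+1}-V).
\end{equation}
\end{enumerate}
\end{theorem}

A degraded chain satisfies (a) with $\delta=0$, $V=K_m$ and $Z=K_{m+1}$. If it is binary, it also satisfies (b) with $V=K_m$. Theorem \ref{thm:region} therefore contains the result of \cite{TD}.

Achievability is known \cite{TCG,TOW}, and we recall the reason. Layer $j$ is superimposed on the earlier layers and binned at rate $I(X;W_j|W^{j-1},Y_j)$. If $K_1\le\cdots\le K_N$, then $I(W_j;Y_m|W^{j-1})\ge I(W_j;Y_j|W^{j-1})$ for $m\ge j$, so decoder $m$ recovers layers $1,\dots,m$. Moving bits to earlier messages gives all of (\ref{eq:region}). Hence
\begin{equation}\label{eq:ach}
K_1\le\cdots\le K_N\quad\Longrightarrow\quad\cR^*(\bD)\subseteq\cR(\bD).
\end{equation}
Both (a) and (b) imply this ordering. The converse is proved in Appendix \ref{app:converse}. Two special cases are easy to check.

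\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $V_1\preceq\cdots\preceq V_N$, with $V_{m+1}-V_m\ge\delta_m(\id-V_m)$ and $\delta_m\in[0,1]$. Let $K_m$ consist of $V_m$ and a conditionally independent use of an arbitrary channel $L_m$, where $L_m\le(\delta_m^2/3)\,\id$ for $m<N$. Then the chain is layered.
\item A binary-input chain is layered if $I(U;Y_{m+1})\ge5I(U;Y_m)$ for all $m<N$ and all laws of $(U,X)$.
\end{enumerate}
\end{corollary}

\pf For 1), take $V=V_m$, and let $Z$ consist of $K_{m+1}$ and $L_m$. Conditioning on the output of $V_m$, respectively $K_{m+1}$, bounds both $K_m-V$ and $Z-K_{m+1}$ by $(\delta_m^2/3)(\id-V)$. This gives (\ref{eq:a}). For 2), take $V$ constant. By (\ref{eq:lattice}), $Z_m\le\sum_{j\le m}K_j\le\frac14K_{m+1}$. \qed

In both cases degradedness can fail at every stage, for any $N$.
\begin{itemize}
\item Let $\cX$ be the union of two disjoint sets $\cX_0,\cX_1$ of size 13, and let $V_m$ erase with probability $2^{-m}$, so that $\delta_m=1/2$. Let $L_m$ output a uniform element of $\cX_{m\bmod2}\setminus\{X\}$. Its rows are within total variation $1/12$ of each other, so $L_m\le\id/12$. From $Y_m$ one can name without error an element of $\cX_{m\bmod 2}$ other than $X$. From $Y_{m+1}$ one cannot, so $K_m\not\preceq K_{m+1}$.
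\item Let $X=\pm1$. Let $K_m$ be the binary symmetric channel with crossover probability $(1-\rho_m)/2$, with its output erased with probability $1-q_m$. Take $\rho_m=10^{m-N}/2$ and $q_m=20^{-m}$. The negative output entropy has second derivative $q_m\rho_m^2/(1-\rho_m^2t^2)$ in $t=\Expt X$, so $K_m\le K_{m+1}/5$. The total variation between the two rows is $q_m\rho_m$, which decreases with $m$. No two of these channels are ordered by degradedness.
\end{itemize}

\paragraph*{Remark 1} The converse uses the messages only through $I(X^n;T^m|Y_1^n)$, and they may be random. Consequently the source-channel separation theorem \cite[Theorem 2]{TD} holds under the hypotheses of Theorem \ref{thm:region}. So does the Heegard-Berger formula $\min S_N$ for a single message.

\section{Necessary and Sufficient Conditions}\label{sec:iff}

For a law $\mu$ on $\cX\times\cX$, draw $(X_1,X_2)\sim\mu$, and send $X_1$ through $K$ and $X_2$ through $L$ independently. Let $\Gamma_\mu(K,L)$ be the mutual information between the two outputs, and extend $\Gamma_\mu$ bilinearly. By (\ref{eq:mono}),
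\begin{equation}\label{eq:cross}
\alpha\ge0,\quad L\preceq L'\quad\Longrightarrow\quad\Gamma_\mu(\alpha,L'-L)\ge0\ \text{ and }\ \Gamma_\mu(L'-L,\alpha)\ge0 .
\end{equation}

\begin{definition}
$K'$ is {\em doubly less noisy} than $K$ if $K\le K'$ and $\Gamma_\mu(K'-K,K'-K)\ge0$ for every $\mu$. Writing $Y_i,Y_i'$ for the outputs of $K,K'$ with input $X_i$, the latter condition reads
\[
I(Y_1';Y_2')+I(Y_1;Y_2)\ \ge\ I(Y_1';Y_2)+I(Y_1;Y_2').
\]
\end{definition}

By (\ref{eq:cross}), degradedness implies this property. So does a margin of two.

\begin{lemma}\label{lem:two}
Suppose $K'-K=\gamma-\gamma'$, where $\gamma$ and $\gamma'$ each have the form $L'-L$ with $L\preceq L'$. If $2\gamma'\le\gamma$, then $K'$ is doubly less noisy than $K$.
\end{lemma}

\pf Clearly $\gamma-\gamma'\ge0$. Moreover $\Gamma_\mu(\gamma-\gamma',\gamma-\gamma')=\Gamma_\mu(\gamma,\frac\gamma2-\gamma')+\Gamma_\mu(\frac\gamma2-\gamma',\gamma)+\Gamma_\mu(\gamma',\gamma')$, and each term is non-negative by (\ref{eq:cross}). \qed

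Let $\lambda(K)$ be the largest $\lambda\in[0,1]$ such that $K(y|x)\ge\lambda K(y|x')$ for all $x,x',y$.

\begin{theorem}\label{thm:iff}
Let $N\ge2$, and suppose the condition in Theorem \ref{thm:region}(a) holds for $m\le N-2$, which is no restriction when $N=2$. Suppose also that either $|\cX|=2$, or
\begin{equation}\label{eq:approx}
K_{N-1}\preceq\tau\,\id+(1-\tau)K_N,\qquad \tau=\frac{\lambda(K_N)^2}{16|\cX|}.
\end{equation}
Then the chain is layered if and only if $K_N$ is doubly less noisy than $K_{N-1}$.

In particular, a pair of binary-input channels $(K_1,K_2)$ is layered if and only if $K_2$ is doubly less noisy than $K_1$.
\end{theorem}

The proof is in Appendices \ref{app:suff} and \ref{app:nec}. Condition (\ref{eq:approx}) says that $Y_{N-1}$ can be simulated from $Y_N$ if $X$ is revealed with probability $\tau$.

Theorem \ref{thm:iff} gives non-degraded layered pairs of strictly positive channels on every alphabet. Fix a positive channel $L$ with linearly independent rows, and let $K_2$ be $L$ with its output erased with probability $1-q$. Let $K_1$ output $X$ with probability $q^{2/3}$ and a uniform symbol otherwise, without saying which. For small $q$, (\ref{eq:approx}) holds, and comparing the Hessians of the output entropies gives $2K_1\le K_2$. The pair is layered by Lemma \ref{lem:two} and Theorem \ref{thm:iff}. Comparing total variation between rows shows that $K_1\not\preceq K_2$.

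One may ask whether (\ref{eq:approx}) can simply be dropped. It cannot, because of the next theorem. We say that a channel has a {\em common output} if some output symbol has positive probability under every input.

\begin{theorem}\label{thm:block}
Suppose each $K_m$ has a common output. Then the chain $(K_1^{\otimes r},\dots,K_N^{\otimes r})$ is layered for every $r$ if and only if $K_1\preceq\cdots\preceq K_N$. If the chain is not degraded, the $r$-fold chain fails to be layered for all large $r$.
\end{theorem}

The proof is in Appendix \ref{app:nec}.

\paragraph*{Remark 2} The doubly less noisy relation passes to products. For the less noisy part, replace $K$ by $K'$ one coordinate at a time. Doing the same in both arguments of $\Gamma_\mu$ produces $r^2$ terms, each an average of single-coordinate forms $\Gamma_{\mu'}(K'-K,K'-K)$. Hence large powers of the non-degraded pair above are doubly less noisy but not layered.

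\section{The Binary Source with Symmetric and Erasure Side Informations}\label{sec:binary}

Let $K_1$ be the binary symmetric channel with crossover probability $p\in(0,1/2)$, and let $K_2$ be the binary erasure channel with erasure probability $e$. It is known that $K_1\preceq K_2$ if and only if $e\le2p$, and that $K_1\le K_2$ if and only if $e\le4p(1-p)$ \cite{Nair}.

\begin{theorem}\label{thm:bec}
There is a threshold $e^*(p)$ such that $(K_1,K_2)$ is layered if and only if $e\le e^*(p)$. It satisfies
\[
2p<\max\{3p-2p^2,\ 1-2(1-2p)^2\}\le e^*(p)<4p(1-p).
\]
\end{theorem}

The region is thus exact on at least half of the interval between the two classical thresholds, but never on all of it. For $p=0.4$, degradedness ends at $e=0.8$, whereas $0.92\le e^*<0.96$.

\medskip
\pf Put $\rho=1-2p$ and $\eta=1-e$. As functionals, $K_2=\eta\,\id$ and $K_1\le\rho^2\,\id$. By (\ref{eq:cross}), the doubly less noisy property is preserved when $\eta$ increases. It is also a closed condition, so Theorem \ref{thm:iff} gives a threshold.

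For $\eta=(\rho+\rho^2)/2$, Lemma \ref{lem:two} applies with $\gamma=\rho\,\id-K_1$ and $\gamma'=(\rho-\eta)\id$. For $\eta=2\rho^2\le1$, it applies with $\gamma=K_2$ and $\gamma'=K_1$. These give the lower bound.

For the upper bound take $\eta=\rho^2$, $\cX=\{\pm1\}$, $c=\rho^2(1-\rho^2)$ and $\psi=K_2-K_1$. Expanding the binary entropy function gives
\[
\psi(G)=\Expt\phi(\Expt[X|G])-\phi(\Expt X),\qquad \phi(t)=ct^4/12+O(t^6).
\]
Choose $\mu$ with $\Expt X_2=\xi>0$ and $\Expt[X_1|X_2]=\epsilon(t+X_2-\xi)$, where $t=1/(2\xi)$ and $\epsilon$ is small. Then
\[
\Gamma_\mu(\psi,\psi)=\frac{c\epsilon^4}{12}\,(6t^2\Delta_2+4t\Delta_3+\Delta_4)+O(\epsilon^6).
\]
Here $\Delta_j$ is the $j$-th central moment of the posterior mean of $X_2$ under $K_2$, minus that under $K_1$.

Under $K_2$, the centered posterior mean is $X_2-\xi$ with probability $\rho^2$ and zero otherwise. Under $K_1$, with output $Y$, it is $\rho(1-\xi^2)(Y-\rho\xi)/(1-\rho^2\xi^2)$. As $\xi\to0$ we obtain $\Delta_2\sim c\xi^2$, $\Delta_3\sim-2c\xi$ and $\Delta_4\to c$. The expression in parentheses tends to $-3c/2$. Hence $\Gamma_\mu(\psi,\psi)<0$ if first $\xi$ and then $\epsilon$ is chosen small. \qed

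\section{Conclusion}\label{sec:concl}

The multistage region of Tian and Diggavi is exact, for all distortion measures, on classes of side informations strictly larger than the degraded class. For two-stage binary systems the exact requirement is the doubly less noisy relation. For block distortion measures it is degradedness, provided the channels have common outputs.

We have not found the exact requirement for two stages on a fixed larger alphabet outside (\ref{eq:approx}), or for general chains with $N\ge3$. We make no claim that the constants in Theorem \ref{thm:region} are optimal. It also remains open whether our necessary conditions persist when the distortion measures may not depend on the side information.

\appendix
\section{Proof of the Converse of Theorem \ref{thm:region}}\label{app:converse}

\subsection{Three lemmas}

Let $T$ be jointly distributed with the i.i.d.\ sequence $X^n$, and let $Q$ be independent and uniform on $\{1,\dots,n\}$. Put $X=X_Q$, and define
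\[
\cI(K)=\tfrac1nI(T;Y_K^n),\qquad E(K)=\big(Q,\ T,\ (Y_{K,i})_{i\ne Q}\big).
\]
Then $E(K)$ is an observation of $X$, and $K\preceq L$ implies $E(K)\preceq E(L)$.

Let $\psi=K'-K$ and $K^s=(1-s)K+sK'$. For every $\alpha$,
\begin{equation}\label{eq:deriv}
\frac{d}{ds}\cI(K^s)=\psi(E(K^s)),\qquad \frac{d}{ds}\alpha(E(K^s))=\bar\Gamma_s(\alpha,\psi),
\end{equation}
where $\bar\Gamma_s=\frac1n\sum_{i\ne j}\Expt\,\Gamma_{\mu_{ij}}$. Here $\mu_{ij}$ is the conditional law of $(X_i,X_j)$ given $T$ and the outputs of $K^s$ at the other coordinates.

To see (\ref{eq:deriv}), give each coordinate its own mixing probability. Both quantities are affine in each of these probabilities. The first identity follows from the chain rule and the independence of the coordinates. The second follows from
\[
I(G,Y_j;Y_i)=I(G;Y_i)+I(Y_j;Y_i|G),
\]
where $G$ consists of $T$ and the other outputs.

Combining (\ref{eq:deriv}) with (\ref{eq:mono}) and (\ref{eq:cross}) gives three facts.
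\begin{itemize}
\item[(F1)] If $K\le K'$ and $L\preceq L'$, then $(L'-L)(E(K))\le(L'-L)(E(K'))$.
\item[(F2)] If $K'$ is doubly less noisy than $K$, in particular if $K\preceq K'$, then $\psi(E(K))\le\cI(K')-\cI(K)$.
\item[(F3)] If $K\le K'$, then $\cI(K')-\cI(K)$ does not decrease when $T$ is refined.
\end{itemize}

\begin{lemma}\label{lem:glue}
If $G_0\preceq G$ and $G_0\preceq G'$, there is an observation $J\succeq G,G'$ such that, for every $F=\id-K$,
\[
F(J)-F(G')\le F(G)-F(G_0).
\]
\end{lemma}

\pf Realize both degradations with $G$ and $G'$ conditionally independent given $(X,G_0)$, and let $J=(G,G',G_0)$. The left side equals $I(X;G|G',G_0,Y_K)$. Since $G\mk(X,G_0)\mk(G',Y_K)$, this is at most $I(X;G|G_0,Y_K)$, which is the right side. \qed

The next lemma quantifies the slack in (F2).

\begin{lemma}\label{lem:margin}
Let $V\preceq K\preceq Z$, $V\preceq K'\preceq Z$, $\gamma=K'-V$ and $0<\kappa\le1/3$. Suppose $K-V\le\kappa\gamma$ and $Z-K'\le\kappa\gamma$. Then there are observations $G_0\preceq G$, with $E(K)\preceq G$ and $G_0\preceq E(K')$, such that
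\[
\cI(K')-\cI(K)\ \ge\ (K'-K)(E(K))+\frac{(1-2\kappa)^2}{2\kappa}\,[\gamma(G)-\gamma(G_0)].
\]
\end{lemma}

\pf Put $\gamma'=K-V$, so that $\psi=K'-K=\gamma-\gamma'$. For any $\Gamma=\Gamma_\mu$, (\ref{eq:cross}) gives
\[
\Gamma(\gamma',\psi)\le\Gamma(\gamma',\gamma)\le\kappa\Gamma(\gamma,\gamma),\qquad \Gamma(\gamma,\psi)\ge(1-\kappa)\Gamma(\gamma,\gamma).
\]
Therefore $\Gamma(\psi,\psi)\ge\frac{1-2\kappa}{1-\kappa}\Gamma(\gamma,\psi)$. Integrating (\ref{eq:deriv}) twice yields
\begin{equation}\label{eq:slack}
\cI(K')-\cI(K)-\psi(E(K))\ge\frac{1-2\kappa}{1-\kappa}\int_0^1\big[\gamma(E(K^s))-\gamma(E(K))\big]\,ds .
\end{equation}

Let $L^s=(1-s)V+sK'$ and $g(s)=\gamma(E(L^s))$, a non-decreasing polynomial on $[0,1]$. We have $L^s\le K^s$, $K\le K^s$ and $K\le L^\kappa$. By (F1), the integrand in (\ref{eq:slack}) is non-negative and at least $g(s)-g(\kappa)$.

Let $\Delta$ be the minimum of $g(s+\kappa)-g(s)$ over $s\in[\kappa,1-\kappa]$, attained at $s_0$. Then $g(s)-g(\kappa)\ge\lfloor s/\kappa-1\rfloor\Delta$ for $s\ge\kappa$. Since $\int_0^a\lfloor x\rfloor dx\ge a(a-1)/2$, the integral in (\ref{eq:slack}) is at least $(1-\kappa)(1-2\kappa)\Delta/(2\kappa)$.

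Finally let $H=s_0Z+(1-s_0)K$, $G=E(H)$ and $G_0=E(L^{s_0})$. The required orderings hold because $K\preceq H$, $L^{s_0}\preceq H$ and $L^{s_0}\preceq K'$. Moreover
\[
H-L^{s_0}=s_0(Z-K')+(1-s_0)(K-V)\le\kappa\gamma,
\]
so $H\le L^{s_0+\kappa}$. By (F1), $\gamma(G)-\gamma(G_0)\le\Delta$. \qed

\subsection{Reduction}

Fix a code. Write $\cI_m,E_m$ for the quantities above with $T=T^m$, and put
\[
A_m=E_m(K_m),\qquad F_m=\id-K_m,\qquad \psi_m=K_{m+1}-K_m .
\]
Suppose we have observations $W_1\preceq\cdots\preceq W_N$ with $W_m\succeq A_m$. Realize them as a Markov chain $X\mk W_N\mk\cdots\mk W_1$, conditionally independent of the side informations given $X$.

The $Q$-th output of decoder $m$ is a function of $A_m$ and $Y_{m,Q}$. Hence a randomized function of $(W_m,Y_m)$ attains the distortion of the code, and some deterministic function does at least as well. Also
\begin{equation}\label{eq:S}
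S_m=F_1(W_1)+\sum_{j<m}[F_{j+1}(W_{j+1})-F_{j+1}(W_j)]=\sum_{j<m}\psi_j(W_j)+F_m(W_m).
\end{equation}
Since $\cR^*$ is closed, it suffices to choose the $W_m$ so that, for every $m$,
\begin{equation}\label{eq:goal}
S_m\le\cI_m(\id)-\cI_m(K_1).
\end{equation}
Indeed, the right side equals $\frac1nI(X^n;T^m|Y_1^n)\le\frac1n\sum_{j\le m}\log M_j$.

\subsection{Case (a)}

Suppose observations $J_{j+1}\succeq A_j,A_{j+1}$ are given, and put $c_j=F_{j+1}(J_{j+1})-F_{j+1}(A_{j+1})$. Let $W_1=A_1$. Obtain $W_{j+1}$ from Lemma \ref{lem:glue} with $(G_0,G,G')=(A_j,J_{j+1},W_j)$. Then (\ref{eq:S}) gives
\begin{equation}\label{eq:upper}
S_m\le\sum_{j<m}[\psi_j(A_j)+c_j]+F_m(A_m).
\end{equation}
On the other hand, (F3) gives
\begin{equation}\label{eq:lower}
\cI_m(\id)-\cI_m(K_1)\ge\sum_{j<m}[\cI_j(K_{j+1})-\cI_j(K_j)]+\cI_m(\id)-\cI_m(K_m).
\end{equation}
By (F2), $F_m(A_m)\le\cI_m(\id)-\cI_m(K_m)$. It remains to choose $J_{j+1}$ so that
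\begin{equation}\label{eq:link}
\psi_j(A_j)+c_j\le\cI_j(K_{j+1})-\cI_j(K_j).
\end{equation}

If $\delta=0$, then (\ref{eq:a}) forces $K_j\preceq V\preceq K_{j+1}$. Take $J_{j+1}=A_{j+1}$ and use (F2).

If $\delta>0$, apply Lemma \ref{lem:margin} with $T=T^j$ and $\kappa=\delta/3$. It gives $G\succeq A_j$ and $G_0\preceq E_j(K_{j+1})\preceq A_{j+1}$. Apply Lemma \ref{lem:glue} with $G'=A_{j+1}$ to obtain $J_{j+1}$. By (\ref{eq:a}), $F_{j+1}\le\frac{1-\delta}{\delta}\gamma$, so (\ref{eq:mono}) yields
\[
c_j\le F_{j+1}(G)-F_{j+1}(G_0)\le\frac{1-\delta}{\delta}[\gamma(G)-\gamma(G_0)].
\]
Finally $\frac{1-\delta}{\delta}\le\frac{(1-2\kappa)^2}{2\kappa}$, because this is equivalent to $1-2\delta+\frac43\delta^2\ge0$. This proves (\ref{eq:link}).

\subsection{Case (b)}

Take $W_j=A_1\vee\cdots\vee A_j$. Fix $m$, and use $T=T^m$ throughout. For $j\le m$ we have $W_j\preceq E(Z_j)$, and for $j<m$ we have $W_{j+1}\preceq E(Z_j)\vee E(K_{j+1})$. Put $\beta_j=Z_j-K_j$, so that $\beta_1=0$. Rearranging (\ref{eq:S}),
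\begin{equation}\label{eq:Sb}
S_m=\sum_{j<m}\big[(K_{j+1}-Z_j)(W_j)+\beta_{j+1}(W_{j+1})\big]+(\id-Z_m)(W_m).
\end{equation}
All the functionals here are non-negative, so (\ref{eq:mono}) applies to each of them.

Fix $j<m$, take $V$ from (\ref{eq:b}) at index $j$, and let $\gamma=K_{j+1}-V$. By (\ref{eq:lattice}), $\beta_{j+1}\le Z_j-V\le\gamma/4$. Lemma \ref{lem:margin} therefore applies to $(K,K',Z)=(Z_j,K_{j+1},Z_{j+1})$ with $\kappa=1/4$, and gives
\[
(K_{j+1}-Z_j)(W_j)+\tfrac12[\gamma(G)-\gamma(G_0)]\le\cI(K_{j+1})-\cI(Z_j).
\]
Since $W_{j+1}\preceq G\vee E(K_{j+1})$, we obtain from (\ref{eq:lattice}), (\ref{eq:mono}) and (F2) that
\begin{align*}
\beta_{j+1}(W_{j+1})&\le\beta_{j+1}(E(K_{j+1}))+\beta_{j+1}(G)-\beta_{j+1}(G_0)\\
&\le\cI(Z_{j+1})-\cI(K_{j+1})+\tfrac14[\gamma(G)-\gamma(G_0)].
\end{align*}
Thus the $j$-th bracket in (\ref{eq:Sb}) is at most $\cI(Z_{j+1})-\cI(Z_j)$. The last term is at most $\cI(\id)-\cI(Z_m)$ by (F2). The sum telescopes to (\ref{eq:goal}). \qed

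\section{Proof of the Sufficiency in Theorem \ref{thm:iff}}\label{app:suff}

We use two published results.
\begin{itemize}
\item Blackwell's theorem \cite{Blackwell}: $G\preceq G'$ if and only if $\Expt\varphi(P_{X|G})\le\Expt\varphi(P_{X|G'})$ for every function $\varphi$ that is a maximum of finitely many linear functions.
\item If $L\le L'$, then $\chi^2(PL\|P'L)\le\chi^2(PL'\|P'L')$ for all input laws $P,P'$ \cite{MP}.
\end{itemize}

\begin{lemma}\label{lem:half}
Let $X\mk C\mk A$ and $X\mk C\mk B$, and suppose that the channel $P_{B|C}$ is less noisy than $P_{A|C}$. Fix $x_0\in\cX$. Let $\tilde C$ take values in the alphabet of $C$, with $P_{\tilde C|X=x,B}=P_{C|X=x,B}$ for every $x\neq x_0$. Then
\[
A\preceq\tfrac12C+\tfrac12(B,\tilde C).
\]
\end{lemma}

\pf Let $\mathcal U\subset\mathbb R^{\cX}$ be a polytope. Let $v(G)$ be the maximum of $\Expt\,u_X$ over rules that choose $u\in\mathcal U$ as a function of $G$. By Blackwell's theorem it suffices to show that
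\begin{equation}\label{eq:half}
v(C)-v(B,\tilde C)\le2[v(C)-v(A)].
\end{equation}
Let $p_c(x)=P(X=x,C=c)$. For $w$ in the interval $\{u_{x_0}:u\in\mathcal U\}$, define
\[
\ell_c(w)=\max_{u\in\mathcal U}\langle u,p_c\rangle-\max_{u\in\mathcal U:\,u_{x_0}=w}\langle u,p_c\rangle .
\]
This function is convex and piecewise linear, with minimum zero. Put
\[
\Lambda(A)=\sum_a\min_w\sum_cP(a|c)\ell_c(w),
\]
and define $\Lambda(B)$ in the same way. Clearly $v(C)-v(A)\ge\Lambda(A)$.

Let $w(b)$ attain the minimum in $\Lambda(B)$. Consider the rule which, on seeing $(b,c)$, maximizes $\langle u,p_c\rangle$ subject to $u_{x_0}=w(b)$. Its payoff under $X=x_0$ depends only on $b$. It therefore has the same expected payoff on $(B,\tilde C)$ as on $(B,C)$, namely $v(C)-\Lambda(B)$. Thus (\ref{eq:half}) follows once we show $\Lambda(B)\le2\Lambda(A)$.

Let $\mu_s(c)$ and $\nu_s(c)$ be the positive and negative parts of $\ell_c'(s)$. Then
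\[
\ell_c(w)=\int_{s<w}\mu_s(c)\,ds+\int_{s>w}\nu_s(c)\,ds .
\]
Write $\mu_s^A,\nu_s^A$ for the images of these measures under $P_{A|C}$, and similarly for $B$. Since $\mu_s$ is non-decreasing and $\nu_s$ is non-increasing in $s$,
\[
\Lambda(A)=\int\sum_a\min\{\mu_s^A(a),\nu_s^A(a)\}\,ds,
\]
and likewise for $B$. For each $s$, with $0/0=0$,
\[
\sum_b\min\{\mu^B_s,\nu^B_s\}\le2\sum_b\frac{\mu_s^B\nu_s^B}{\mu_s^B+\nu_s^B}\le2\sum_a\frac{\mu_s^A\nu_s^A}{\mu_s^A+\nu_s^A}\le2\sum_a\min\{\mu_s^A,\nu_s^A\}.
\]
The middle step is the $\chi^2$ inequality with $P\propto\mu_s$ and $P'\propto\mu_s+\nu_s$, together with the identity $\frac{xy}{x+y}=x-\frac{x^2}{x+y}$. Integration over $s$ completes the proof. \qed

From now on let $K=K_{N-1}$, $K'=K_N$, $k=|\cX|$ and $\lambda=\lambda(K')$. Let $Y'$ be the output of $K'$. Put $\sigma=1$ if $k=2$, and $\sigma=\lambda^2/(8k)$ otherwise.

\begin{lemma}\label{lem:row}
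For every joint law of $(X,C)$ there are observations $\tilde C_x$, $x\in\cX$, such that $P_{\tilde C_x|X}$ differs from $P_{C|X}$ only in row $x$, and
\[
\frac1k\sum_xI(X;\tilde C_x|Y')\le(1-\sigma)I(X;C|Y').
\]
\end{lemma}

\pf For $k=2$, replace row $x$ by the other row. For $k>2$ we may assume $\lambda>0$. Let $q_x=P_{C|X=x}$, $\bar q=P_C$ and $r_y=P_{C|Y'=y}$. Keeping $\bar q$ fixed, write $I(X;C|Y')$ as a function of the rows:
\[
\mathsf I(q)=\Phi(q)-\Psi(q),\qquad\Phi(q)=\sum_xP(x)D(q_x\|\bar q),\qquad\Psi(q)=\sum_yP(y)D(r_y\|\bar q).
\]
Here $r_y$ is linear in $q$, the function $\Phi$ is a sum over rows, and $\Psi$ and $\mathsf I$ are convex.

Let $q^t$ be obtained by moving every row a fraction $t$ of the way to $\bar q$, and $q^{t,x}$ by moving only row $x$. Let $r_y^t=r_y+t(\bar q-r_y)$. Then
\begin{align*}
\sum_x[\mathsf I(q)-\mathsf I(q^{t,x})]&\ge\Phi(q)-\Phi(q^t)+\nabla\Psi(q)\cdot(q^t-q)\\
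&=\mathsf I(q)-\mathsf I(q^t)-\sum_yP(y)D(r_y^t\|r_y)\\
&\ge t\,\mathsf I(q)-t^2\sum_yP(y)\chi^2(\bar q\|r_y).
\end{align*}
The last step uses convexity, $\mathsf I(q^1)=0$, and $D\le\chi^2$.

We have $r_y\ge\lambda\bar q$, and $(u-1)^2/u\le\frac2\lambda(u\log u-u+1)$ for $u\ge\lambda$. Hence $\sum_yP(y)\chi^2(\bar q\|r_y)\le\frac2\lambda I(C;Y')$. Moreover $K'$ is degraded from an erasure channel with erasure probability $\lambda$. So $\mathsf I(q)\ge\lambda I(C;X)\ge\lambda I(C;Y')$. The total decrease is therefore at least $(t-2t^2/\lambda^2)\mathsf I(q)$. Take $t=\lambda^2/4$. \qed

Now assume that $K'$ is doubly less noisy than $K$. Achievability is (\ref{eq:ach}). For the converse, put $\tau=\sigma/2$ and $Z^t=t\,\id+(1-t)K'$.

We have $K\preceq Z^\tau$. For $k>2$ this is (\ref{eq:approx}). For $k=2$ it follows from Lemma \ref{lem:half} with $X$ uniform, $C=X$ and $\tilde C$ constant, so no further hypothesis is needed in the binary case.

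Take $T=T^N$, $F=\id-K'$ and $f(t)=F(E(Z^t))$. For $\theta\in[0,1]$ define
\[
A=E(\theta K+(1-\theta)Z^\tau),\quad B=E(\theta K'+(1-\theta)Z^\tau),\quad C=E(\theta\,\id+(1-\theta)Z^\tau).
\]
Then $A\succeq A_{N-1}$ and $B\succeq A_N$. Also $F(B)=f((1-\theta)\tau)$ and $F(C)=f(\tau+\theta(1-\tau))$.

Both $A$ and $B$ are obtained from $C$ by passing the symbols in the first branch of the mixture through $K$ or $K'$, and keeping everything else. Replacing $K$ by $K'$ one coordinate at a time shows that $P_{B|C}$ is less noisy than $P_{A|C}$.

Apply Lemma \ref{lem:row} conditionally on each value of $B$, and average. For some $x_0$ this gives a variable $\tilde C$ as in Lemma \ref{lem:half}, with
\[
I(X;\tilde C|B,Y')\le(1-\sigma)I(X;C|B,Y')=(1-\sigma)[F(C)-F(B)].
\]
The observation $J^\theta=\frac12C+\frac12(B,\tilde C)$ dominates $B$. It dominates $A$ by Lemma \ref{lem:half}. Furthermore
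\[
F(J^\theta)\le(1-\tau)f(\tau+\theta(1-\tau))+\tau f((1-\theta)\tau).
\]
The integral of the right side over $\theta\in[0,1]$ is $\int_0^1f(t)\,dt$. By (\ref{eq:deriv}), this equals $\cI_N(\id)-\cI_N(K_N)$. Thus for some $\theta$, the choice $J_N=J^\theta$ satisfies
\[
c_{N-1}+F_N(A_N)=F_N(J_N)\le\cI_N(\id)-\cI_N(K_N).
\]
By (F2), $\psi_{N-1}(A_{N-1})\le\cI_{N-1}(K_N)-\cI_{N-1}(K_{N-1})$. The earlier indices satisfy (\ref{eq:link}) as before. Now (\ref{eq:upper}) and (\ref{eq:lower}) give (\ref{eq:goal}) for all $m\le N$. \qed

\section{Proof of the Necessity in Theorem \ref{thm:iff} and of Theorem \ref{thm:block}}\label{app:nec}

\subsection{Conditions satisfied by a layered chain}

Suppose the chain is layered, and fix $m<N$. Let $K=K_m$, $K'=K_{m+1}$, $\psi=K'-K$ and $F=\id-K'$. In this appendix $Y_i,Y_i'$ denote the outputs of $K,K'$ with input $X_i$, and $\bar\imath=3-i$.

First, $K\le K'$. To see this, require zero Hamming distortion at stage $m+1$ and nothing elsewhere. Take $W_j$ constant for $j<m$, $W_m=U$, and $W_j=X$ for $j>m$. Then $S_{m+1}=\psi(U)+H(X|Y')$. This must be at least $H(X|Y')$ by the Slepian-Wolf converse, for every law of $(U,X)$. Hence the whole chain is ordered by $\le$, and (\ref{eq:ach}) is available.

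\begin{lemma}\label{lem:nec}
Suppose the chain is layered and $K,K'$ each have a common output. Let $(X_1,X_2)\sim\mu$.
\begin{enumerate}
\item $\Gamma_\mu(\psi,\psi)\ge0$.
\item If $X_1$ and $X_2$ have disjoint supports, then
\begin{equation}\label{eq:test}
\sum_{i=1}^2\min I(X_i;Y'_{\bar\imath}\,|\,Y_{\bar\imath},Y_i')\le I(X_1;X_2|Y_1,Y_2).
\end{equation}
The minimum is over joint laws with the given marginals $(X_i,Y_{\bar\imath})$ and $(X_i,Y'_{\bar\imath})$, in which $Y_i'$ is produced from $X_i$ by an independent use of $K'$.
\end{enumerate}
\end{lemma}

\pf Let the source be uniform, $n=2$ and $\epsilon=|\cX|^{-2}$. Given $X^2=(x_1,x_2)$, let $T=*$ with probability $\mu(x_1,x_2)$, and let $T=X^2$ otherwise. Then $P(T=*)=\epsilon$, and $X^2\sim\mu$ given $T=*$.

Let $T'$ be either $T$ or $(T,X^2)$. Let $A=E(K)$ be formed with $T$, and $B=E(K')$ with $T'$. Put
\[
R=\tfrac12\big[I(X^2;T|Y^2)+I(X^2;T'|T,Y'^2)\big].
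\]
We claim that $A$ and $B$ can be coupled, keeping their joint laws with $X$, so that
\begin{equation}\label{eq:claim}
\psi(A)+I(X;A,B|Y')\le R .
\end{equation}

Let $\varphi(\pi)=\max_{u\in\mathcal U}\langle u,\pi\rangle$ with $\mathcal U$ finite, and let $y_0$ be a common output of $K$. Use $\mathcal U$ as the reconstruction alphabet of stage $m$, with
\[
d_m(x,y,u)=\mathbf 1\{y=y_0\}\,\frac{c-u_x}{K(y_0|x)}
\]
for a large constant $c$. The least distortion attainable from an observation $G$ and the side information is then $c-\Expt\varphi(P_{X|G})$. Define $d_{m+1}$ similarly from a second function $\varphi'$. Let all other distortion measures be zero.

Apply (\ref{eq:ach}) to pairs of symbols, with layers $T$ and $T'$ at stages $m$ and $m+1$. This attains the distortions of $A$ and $B$ with $R_1+\dots+R_{m+1}=R$. Since the chain is layered, some single-letter $W^N$ does as well. Its posteriors $\pi=P_{X|W^m}$ and $\pi'=P_{X|W^{m+1}}$ satisfy
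\begin{equation}\label{eq:N}
\Expt\pi=P_X,\qquad\Expt[\pi'|\pi]=\pi,\qquad\psi(\pi)+F(\pi')\le R,
\end{equation}
where the last inequality follows from $S_{m+1}=\sum_{j\le m}\psi_j(W^j)+F(W^{m+1})$ and $\psi_j\ge0$. They also satisfy
\begin{equation}\label{eq:dom}
\Expt\varphi(\pi)+\Expt\varphi'(\pi')\ge\Expt\varphi(P_{X|A})+\Expt\varphi'(P_{X|B}).
\end{equation}

Now $\psi(\pi)$ and $F(\pi')$ are expectations of continuous convex functions of the posteriors. The laws of $(\pi,\pi')$ on pairs of probability vectors that obey (\ref{eq:N}) therefore form a convex, weakly compact set. The pairs $(\varphi,\varphi')$ form a convex cone. The difference of the two sides of (\ref{eq:dom}) is continuous and affine in the law, and linear in the pair. By the minimax theorem \cite{Sion}, a single law obeying (\ref{eq:N}) satisfies (\ref{eq:dom}) for all pairs.

Taking one of the two functions to be zero and applying Blackwell's theorem, which holds for arbitrary laws of the posterior, gives $A\preceq\pi$ and $B\preceq\pi'$. Draw $X\sim\pi'$ given $(\pi,\pi')$, and generate $A$ from $\pi$ and $B$ from $\pi'$. Then $\psi(A)\le\psi(\pi)$ and $I(X;A,B|Y')\le F(\pi')$. This proves (\ref{eq:claim}).

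For 1), take $T'=(T,X^2)$. Then (\ref{eq:claim}) becomes $\psi(A)\le\cI(K')-\cI(K)$, with $\cI$ formed from $T$. By (\ref{eq:deriv}), the right side minus the left side equals $\frac\epsilon2\Gamma_\mu(\psi,\psi)$.

For 2), take $T'=T$. Then (\ref{eq:claim}) becomes
\begin{equation}\label{eq:ent}
\tfrac12H(X^2|T,Y^2)\le H(X|A,Y)-H(X|A,Y')+H(X|A,B,Y').
\end{equation}
Only the event that both $A$ and $B$ show $*$ contributes to the last term. On this event they show the same index $i$, because the supports are disjoint. For each $i$, the measure of $(X,A,B)$ on this event has marginals bounded by $\frac\epsilon2$ times the laws of $(X_i,Y_{\bar\imath})$ and $(X_i,Y'_{\bar\imath})$ under $\mu$.

For each value of $X$ the two deficits have equal mass, so the measure can be completed to $\frac\epsilon2$ times a full coupling. This does not decrease its contribution, because conditional entropy is non-negative and concave. Multiplying (\ref{eq:ent}) by $2/\epsilon$ gives, under $\mu$,
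\[
H(X_1,X_2|Y_1,Y_2)\le\sum_i\big[H(X_i|Y_1,Y_2)-H(X_i|Y_{\bar\imath},Y_i')+\max H(X_i|Y_{\bar\imath},Y'_{\bar\imath},Y_i')\big].
\]
This is (\ref{eq:test}). \qed

\subsection{Necessity in Theorem \ref{thm:iff}}

We already know that $K_{N-1}\le K_N$. If $K_{N-1}\preceq K_N$, there is nothing more to prove. Otherwise both channels have common outputs, for the following reasons.
\begin{itemize}
\item For binary inputs, a channel without a common output is equivalent to $\id$. If either channel were of this kind, $K_N$ would be, and the pair would be degraded.
\item Under (\ref{eq:approx}) we must have $\lambda(K_N)>0$. So $\tau\,\id+(1-\tau)K_N$ has a common output, and so does every channel degraded from it.
\end{itemize}
Part 1) of Lemma \ref{lem:nec} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:block}}

Products of degraded chains are degraded, hence layered. Conversely, suppose $K=K_m\not\preceq K'=K_{m+1}$. If $K\le K'$ fails, it fails for all powers, and none of the product chains is layered. So assume $K\le K'$.

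Identify $\cX$ with $\mathbb Z_k$. For a uniform input $X$, let
\[
a=I(X;Y),\qquad a'=I(X;Y'),\qquad a^*=\min I(X;Y,Y'),
\]
where the minimum is over couplings of the two outputs given $X$. Then $a\le a'<a^*$, since $a^*=a'$ would give $X\mk Y'\mk Y$. Put $\rho=a^*+a'$. We construct a law $\mu$ on pairs of blocks that violates (\ref{eq:test}).

\medskip
\noindent{\em The code.} Let $r$ be a large multiple of $k$, and let $U$ be uniform on $\lceil e^{r\rho}\rceil$ values. Draw codewords $c_1(u),c_2(u)\in\cX^r$ independently and uniformly from the sequences of uniform composition. Call an output sequence {\em typical} with a codeword if their joint type is within $r^{-1/4}$ of the law given by the uniform input and the channel in question.

By the method of types, a random codeword is typical with a fixed output of $K$ with probability at most $e^{-ra+o(r)}$. For $K'$ the bound is $e^{-ra'+o(r)}$. A random codeword is typical with a fixed output of $K$ and a fixed output of $K'$ simultaneously with probability at most $e^{-ra^*+o(r)}$. Indeed, the joint type of the three sequences must then be within $o(1)$ of a coupling.

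A binomial variable exceeds $t$ with probability at most $2^{-t}$ when $t$ is at least six times its mean. We take $t\ge r^2$ and a union bound over the $e^{O(r)}$ tuples of output sequences. This gives a code with two properties.
\begin{itemize}
\item[(i)] For all $y_1,y_2$, at most $e^{r(\rho-2a)+o(r)}$ values of $u$ have $c_1(u)$ typical with $y_1$ and $c_2(u)$ typical with $y_2$ under $K$.
\item[(ii)] For $i=1,2$ and all $y,y',y''$, at most $e^{o(r)}$ values of $u$ have $c_{\bar\imath}(u)$ typical with $y$ under $K$ and with $y'$ under $K'$, and $c_i(u)$ typical with $y''$ under $K'$.
\end{itemize}

\noindent{\em The blocks.} Let $X_i$ be the concatenation of three parts:
\begin{itemize}
\item the codeword $c_i(U)$;
\item the base-$k$ digits of $U$, each split into $L$ symbols of $\mathbb Z_k$ that are uniformly distributed subject to having that digit as their sum;
\item a fixed symbol, different for $i=1$ and $i=2$.
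\end{itemize}
The splittings are all independent given $U$. Each $X_i$ determines $U$, the two blocks are conditionally independent given $U$, and their supports are disjoint.

Having common outputs, $K$ and $K'$ are both degraded from an erasure channel with positive erasure probability. That channel reveals nothing about a digit unless all $L$ of its shares escape erasure. Choose $L$ so large that the output of the second part carries at most one nat about $U$, under either channel.

\medskip
\noindent{\em The violation.} Let $Y_i,Y_i'$ now denote the outputs for the whole block. Outputs are typical with the transmitted codewords with probability tending to one, however they are coupled. By (i) and Fano's inequality for lists,
\[
I(X_1;X_2|Y_1,Y_2)=H(U|Y_1,Y_2)\le r(\rho-2a)+o(r).
\]
Similarly (ii) gives $H(U|Y_{\bar\imath},Y'_{\bar\imath},Y_i')=o(r)$, uniformly over the couplings in (\ref{eq:test}).

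The codewords have uniform composition, and the outputs of the different parts of $(Y_{\bar\imath},Y_i')$ are conditionally independent given $U$. So $I(U;Y_{\bar\imath},Y_i')\le r(a+a')+2$. Since $U$ is a function of $X_i$,
\[
I(X_i;Y'_{\bar\imath}|Y_{\bar\imath},Y_i')\ge I(U;Y'_{\bar\imath}|Y_{\bar\imath},Y_i')\ge r(\rho-a-a')-o(r).
\]
The left side of (\ref{eq:test}) thus exceeds the right side by at least
\[
r(\rho-2a')-o(r)=r(a^*-a')-o(r),
\]
which is positive for large $r$. The product channels have common outputs, so by Lemma \ref{lem:nec} the product chain is not layered at this block length. Appending fixed symbols to both blocks gives the same conclusion at every greater length. \qed

\end{document}
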